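\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\co}{\mathrm{c}_{\mathrm o}^*}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Density beyond the principal case]{Density of Arithmetic Mean Stable Ideals Beyond the Principal Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operator ideals, arithmetic means, density, cancellation}
\subjclass{Primary: 47L20, 47B10; Secondary: 46A45, 46B45, 47B47}

\begin{abstract}
Kaftal and Weiss proved that the principal ideals of $B(H)$ that are am-stable, are am-$\infty$ stable, or have a $\Delta_{1/2}$ generator form lattices that are upper and lower dense among the principal ideals. We show that each interval in their theorem contains a copy of the whole lattice of principal ideals, and we then drop the hypothesis of principality. At an arbitrary stable ideal, upper and lower density are each equivalent to a first order cancellation property. At a countably generated one, each is characterized by a growth condition. Upper density holds at every stable maximal quasi-Banach ideal. Lower density fails at every Schatten class $\mathscr L_p$, $p\ne1$. Under the continuum hypothesis, a stable maximal quasi-Banach ideal with positive lower dilation index has lower density if and only if it is principal. As an application, am-$\infty$ stability of $I_{a_\infty}$ does not imply that of $I$, even for countably generated $I$. This answers a question of Kaftal and Weiss.
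\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Calkin \cite{Ca}, the two-sided ideals of $B(H)$ correspond to certain cones of monotone sequences, so questions about the lattice $\mathscr L$ of ideals are questions about rates of decay. Arithmetic means enter through commutators. An ideal carries no nonzero trace exactly when it is stable under the arithmetic mean (am-stable) \cite{DFWW}. An ideal inside the trace class has a unique trace, up to scalars, exactly when it is stable under the arithmetic mean at infinity (am-$\infty$ stable) \cite{KWt}.

Kaftal and Weiss \cite{KW} studied how such ideals are distributed in the lattice $\mathscr{PL}$ of principal ideals. They considered three sublattices:
\begin{itemize}
\item $\Delta_{1/2}\mathscr{PL}$, where the generator satisfies the $\Delta_{1/2}$-condition;
\item $\mathscr{SPL}$, the am-stable principal ideals;
\item $\mathscr S_\infty\mathscr{PL}$, the am-$\infty$ stable principal ideals.
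\end{itemize}
Their main result \cite[Theorems 3.9, 3.10, 3.13]{KW} says that if one of two distinct nested principal ideals is in one of these sublattices, then so is some ideal strictly between them. From it they derived cancellation laws for stable principal ideals $I$, such as $J_a=I\Rightarrow J=I$.

For nonprincipal ideals they showed that cancellation fails at the smallest am-stable ideal \cite[Examples 5.4, 5.5]{KW}, and they left the am-$\infty$ case open. In \cite[Section 1]{KW2} they remark that they know no natural criterion for cancellation at a general ideal. We are not aware of a later extension of the density theorem. The aim of this paper is to find out what becomes of it without principality.

Section 2 fixes notation and reduces the two means to one.

In Section 3 we strengthen the theorem for principal ideals. A single lattice embedding supplies all the intermediate ideals at once, and each interval contains a copy of $\mathscr{PL}$ within the given sublattice (Theorem \ref{T:principal}).

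In Section 4 we prove that at \emph{every} stable ideal, upper and lower density are equivalent to the corresponding cancellation laws (Theorems \ref{T:upper} and \ref{T:lower}). For countably generated ideals we obtain necessary and sufficient growth conditions (Theorem \ref{T:count}).

In Section 5 we turn to the classical complete ideals, where the two halves of the density theorem behave in opposite ways.
\begin{itemize}
\item Upper density extends to all stable maximal quasi-Banach ideals (Theorem \ref{T:maximal}).
\item Lower density fails at every stable power of a $q$-concave Banach ideal, $q<\infty$, and so at $\mathscr L_p$ for all $p\ne1$ (Theorem \ref{T:fail}(i)).
\item Under the continuum hypothesis, principality is necessary and sufficient for lower density among the stable maximal quasi-Banach ideals with positive lower dilation index (Theorem \ref{T:fail}(ii)).
\end{itemize}
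The continuum hypothesis is used only in the last statement, and we do not know whether it is needed there. The second statement rests on a theorem about directed graphs from \cite{AH}.

Section 6 contains the applications. For $1<p<\infty$ there is an ideal $J\subsetneq\mathscr L_p$ with $J_a=\mathscr L_p$. Neither kind of density implies the other. Finally, the question asked after \cite[Corollary 5.3]{KW}, whether $I$ must be am-$\infty$ stable when $I_{a_\infty}$ is, has a negative answer.

\section{Notations and preliminary results}

The Hilbert space $H$ is separable and infinite-dimensional, and the members of $\mathscr L$ are the nonzero proper two-sided ideals of $B(H)$. They lie between the finite rank ideal $F$ and the compact ideal $K$. Let $\co$ be the cone of nonincreasing null sequences, and put
\[
(D_m\xi)_n=\xi_{\lceil n/m\rceil},\qquad (D_{1/m}\xi)_n=\xi_{mn}.
\]
The $s$-number sequences of the operators in $I$ form its characteristic set $\Sigma(I)$. The characteristic sets are the hereditary subcones of $\co$ invariant under all $D_m$. The principal ideal $(\xi)$ corresponds to the sequences dominated by some $mD_m\xi$.

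The two means are
\[
(\xi_a)_n=\frac1n\sum_{j\le n}\xi_j,\qquad
(\xi_{a_\infty})_n=\frac1n\sum_{j>n}\xi_j,
\]
the second being defined only for summable $\xi$. \emph{Throughout, the subscript $*$ stands for a fixed one of $a$ and $a_\infty$}, and we speak of the am-case and the am-$\infty$ case. The ideal ${}_*I$ has characteristic set $\{\xi\mid\xi_*\in\Sigma(I)\}$, and $I_*$ is generated by the sequences $\xi_*$ with $\xi\in\Sigma(I)$. We call $I$ \emph{stable} if ${}_*I=I$, and then also $I_*=I$.

A nonzero $\xi\in\co$ satisfies the $\Delta_{1/2}$-condition if $D_2\xi=O(\xi)$. It is regular if $(\xi)$ is am-stable, and $\infty$-regular if $(\xi)$ is am-$\infty$ stable. Consider the Potter-type conditions, with positive constants,
\begin{align}
n^p\xi_n&\ge c\,m^p\xi_m\qquad(n\ge m),\label{P1}\\
n^p\xi_n&\le C\,m^p\xi_m\qquad(n\ge m).\label{P2}
\end{align}
The $\Delta_{1/2}$-condition is equivalent to \eqref{P1} for some $p>0$, and regularity to \eqref{P1} for some $0<p<1$ \cite[Section 2.4, Theorem 3.10]{DFWW}. Likewise, $\infty$-regularity is equivalent to \eqref{P2} for some $p>1$ \cite[Theorem 4.12]{KWt}.

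\begin{definition}
A stable ideal $I$ has \emph{upper density} if for every $J\in\mathscr L$ with $J\supsetneq I$ there is a stable $L$ with $I\subsetneq L\subset J$. It has \emph{lower density} if for every $J\in\mathscr L$ with $J\subsetneq I$ there is a stable $L$ with $J\subset L\subsetneq I$.
\end{definition}

We allow $L=J$ because $\mathscr L$ has gaps, that is, nested pairs with nothing between them \cite[Corollary 3.4]{KW}. If the pair is not a gap, applying the definition to an intermediate ideal gives a stable ideal strictly between $I$ and $J$.

A \emph{profile} is a nonincreasing function $\phi:(0,\infty)\to[0,\infty)$ that vanishes at infinity. A \emph{profile ideal} is a nonempty set of profiles closed under sums, dilations, and passage to smaller profiles. For $m\ge0$ put
\[
\phi_a(s)=\frac1s\int_0^s\phi,\qquad
S_m\phi(s)=\sup_{v\ge1}\frac{(1+\log v)^m}{v}\,\phi(s/v).
\]
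These operations commute with dilations. The operation $S_0$ is the continuous form of the am-open envelope of \cite{KWs}. We have
\begin{equation}\label{E:S}
\phi\le S_0\phi\le\phi_a\le S_2\phi,\qquad
S_m\phi\le m!\,\phi_{a^{m+1}},\qquad S_mS_k\phi\le S_{m+k}\phi .
\end{equation}
Here $\phi_a\le S_2\phi$ follows from $\phi_a(s)=\int_1^\infty\phi(s/v)v^{-2}\,dv$. The bound on $S_m\phi$ holds because $\phi\ge\phi(r)1_{(0,r]}$ and the $(m+1)$-fold mean of $1_{(0,r]}$ at $s\ge r$ is $\frac rs\sum_{j\le m}\log^j(s/r)/j!$. The other inequalities are immediate. Thus a profile ideal is invariant under $\phi\mapsto\phi_a$ if and only if it is invariant under all $S_m$, and we then call it stable.

Let $d_\xi(t)$ be the number of $n$ with $\xi_n\ge t$, and $d_\phi(t)$ the length of $\{\phi\ge t\}$. With $\theta(s)=\min(1,s^{-1/2})$, define
\[
\wt\xi(s)=\begin{cases}\xi_{\lceil s\rceil}&\text{in the am-case},\\
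d_\xi(s)+\theta(s)&\text{in the am-$\infty$ case}.\end{cases}
\]
Let $\wt I$ be the set of profiles dominated by a multiple of some $\wt\xi$, $\xi\in\Sigma(I)$.

\begin{lemma}\label{L:dict}
\textup{(i)} The map $I\mapsto\wt I$ is an order isomorphism of $\mathscr L$ onto the profile ideals between $\wt F$ and $\wt K$. Moreover, $\xi\in\Sigma(I)$ if and only if $\wt\xi\in\wt I$.

\textup{(ii)} If $\xi_*$ is defined, then $(\wt\xi)_a\asymp\wt{\xi_*}$. Otherwise $(\wt\xi)_a=\infty$.
\end{lemma}

\begin{proof}
(i) In the am-case $\wt\xi(s/m)=\wt{D_m\xi}(s)$, and $\wt K$ consists of the bounded profiles. A bounded profile $\phi$ lies between $\wt\xi$ and $\wt{D_2\xi}+\phi(0+)1_{(0,1]}$, where $\xi_n=\phi(n)$. The assertions follow.

In the am-$\infty$ case we use
\[
d_{D_m\xi}=md_\xi,\qquad d_{c\xi}(s)=d_\xi(s/c),\qquad d_{\max(\xi,\eta)}=\max(d_\xi,d_\eta).
\]
These show that $\wt I$ is a profile ideal, and that $\{\xi\mid\wt\xi\in\mathcal I\}$ is a characteristic set for each profile ideal $\mathcal I\supset\wt F$. Suppose that $\wt\xi\le m\wt\eta$ with $\eta\in\Sigma(I)$. We may assume $\eta_1\ge\xi_1$. Then $d_\xi\le2md_\eta$, so $\xi\le D_{2m}\eta$ and $\xi\in\Sigma(I)$.

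For surjectivity let $\phi\in\wt K$, so that $\phi=O(\theta)$ on $[1,\infty)$. Define $\xi$ by $d_\xi=0$ on $(1,\infty)$ and $d_\xi=\lceil\phi(2^{-k})\rceil$ on $(2^{-k-1},2^{-k}]$, $k\ge0$. Then $d_\xi\le\phi+\theta$ and $\phi(2s)\le C\wt\xi(s)$. Hence $\phi$ and $\wt\xi$ belong to the same profile ideals containing $\wt F$.

(ii) The am-case is clear. In the other case
\[
t\,(d_\xi)_a(t)=\sum_j\min(\xi_j,t),
\]
which is finite exactly when $\xi$ is summable. If $(\xi_{a_\infty})_n\ge t$, the sum is at least $nt$: use the terms $j\le n$ if $\xi_n\ge t$, and the terms $j>n$ otherwise. If $(\xi_{a_\infty})_n<t$, the sum is at most $2nt$. Hence
$d_{\xi_{a_\infty}}\le(d_\xi)_a\le2d_{\xi_{a_\infty}}+2$.
It remains to note that $(d_\xi)_a=O(\theta)$ on $[1,\infty)$ and $\theta\le\theta_a\le2\theta$.
\end{proof}

Consequently $I$ is stable if and only if $\wt I$ is. If $J$ contains a stable ideal, then ${}_*J$ corresponds to $\{\phi\mid\phi_a\in\wt J\}$. If $J$ is contained in a stable ideal, then $J_*$ corresponds to the profile ideal generated by $\{\phi_a\mid\phi\in\wt J\}$. We use these facts without further comment.

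We also need a discretization of a kind familiar in interpolation theory \cite{BK}. Let $\phi\ne0$ be a profile such that $\Phi(s)=s\phi(s)$ is nondecreasing and $\Phi(0+)=0$. Then $\Phi$ is positive and continuous. For each $j\in\mathbb Z$ such that $\Phi(s)=2^j$ has a solution, let $s_j$ be the least solution and put $t_j=\phi(s_j)$. We call $(s_j,t_j)$ the \emph{corners} of $\phi$, and set
\[
\phi^{[i,N]}=\sup_{j\equiv i\ (\mathrm{mod}\ N)}t_j1_{(0,s_j]}.
\]
By considering the largest $j\equiv i$ with $2^j\le\Phi(s)$, we get
\begin{equation}\label{E:stair}
\phi^{[i,N]}\le\phi\le2^NS_0\phi^{[i,N]}.
\end{equation}

\section{Sublattices of principal ideals and density}

We parametrize the graph of a sequence on logarithmic scales in the way one usually parametrizes a rotated Young diagram. Let $\mathcal P$ be the set of functions $u:[0,\infty)\to\mathbb R$ such that $u(x)$ and $x-u(x)$ are nondecreasing and $x-u(x)\to\infty$. It is closed under maxima, minima and convex combinations. For $0\ne\xi\in\co$ put
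\[
u_\xi(x)=\log\max\{s>0\mid\xi_{\lceil s\rceil}\ge se^{-x}\}.
\]

\begin{lemma}\label{L:path}
The map $(\xi)\mapsto u_\xi$ is a lattice isomorphism of $\mathscr{PL}$ onto $\mathcal P$ modulo bounded functions. Conditions \eqref{P1} and \eqref{P2} are equivalent, respectively, to
\[
u_\xi(y)-u_\xi(x)\ge\frac{y-x}{1+p}-C
\quad\text{and}\quad
u_\xi(y)-u_\xi(x)\le\frac{y-x}{1+p}+C
\]
for some $C$ and all $y\ge x$.
\end{lemma}

\begin{proof}
The point $(s,t)=(e^{u_\xi(x)},e^{u_\xi(x)-x})$ satisfies $\xi_{\lfloor s\rfloor+1}\le t\le\xi_{\lceil s\rceil}$. As $x$ increases, $s$ is nondecreasing and $t$ decreases to $0$, so $u_\xi\in\mathcal P$. The curve passes through every $(n,\xi_n)$ with $0<\xi_n\le n$. Therefore $n^p\xi_n$ is increasing, or decreasing, up to a constant factor exactly when $s^pt$ is so along the curve. Since $\log(s^pt)=(1+p)u_\xi(x)-x$, this proves the last assertion.

Clearly $u_{mD_m\eta}=u_\eta+\log m$, and $\xi\le\eta$ implies $u_\xi\le u_\eta$. Conversely, if $u_\xi\le u_\eta$, then taking $e^{-x}=\xi_n/n$ gives $\xi_n\le\eta_n$ whenever $0<\xi_n\le n$. Thus $(\xi)\subset(\eta)$ if and only if $u_\xi-u_\eta$ is bounded above.

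Finally, let $0\le u\in\mathcal P$ and put $\xi_n=\sup\{e^{u(x)-x}\mid e^{u(x)}\ge n\}$, with $\sup\emptyset=0$. Then $\xi\in\co$. The inequality defining $u_\xi(x)$ holds at $s=\lfloor e^{u(x)}\rfloor$ and fails for $s>e^{u(x)}$. Hence $u-\log2\le u_\xi\le u$.
\end{proof}

\begin{theorem}\label{T:principal}
Let $\mathscr M$ be one of $\mathscr{PL}$, $\Delta_{1/2}\mathscr{PL}$, $\mathscr{SPL}$, $\mathscr S_\infty\mathscr{PL}$, and let $I\in\mathscr M$.

\textup{(i)} There is a lattice embedding $\Theta:\mathscr{PL}\to\mathscr M$ fixing $I$ such that $\Theta(J)$ is strictly between $I$ and $J$ for every principal $J\ne I$ comparable with $I$.

\textup{(ii)} Let $J\supsetneq I$ be any ideal, or let $J\subsetneq I$ be countably generated. Then the members of $\mathscr M$ strictly between $I$ and $J$ include a sublattice isomorphic to $\mathscr{PL}$.
\end{theorem}

\begin{proof}
Let $u\in\mathcal P$ represent $I$.

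(i) For $0<\varepsilon<1$, the map $\Theta(v)=(1-\varepsilon)u+\varepsilon v$ induces a lattice embedding with the stated order properties. A lower slope bound $\lambda$ for $u$, as in Lemma \ref{L:path}, gives the lower bound $(1-\varepsilon)\lambda$ for every $\Theta(v)$. An upper bound $\lambda$ gives the upper bound $(1-\varepsilon)\lambda+\varepsilon$. The three proper sublattices are described by a lower bound $>0$, a lower bound $>1/2$, and an upper bound $<1/2$. So the range lies in $\mathscr M$ when $\varepsilon$ is small.

(ii) We first reduce to principal $J$. If $J\supsetneq I$, replace it by $I+(\xi)$ with $\xi\in\Sigma(J)\setminus\Sigma(I)$. If $J\subsetneq I$, represent its generators by $v_1\le v_2\le\dots\le u$ and choose $y_n$ with $u(y_n)-v_n(y_n)\ge n$. Then $\sup_n(v_n-n)$ is in $\mathcal P$ and is at most $u(y_k)-k$ at $y_k$. It represents a principal ideal that contains $J$ and is properly contained in $I$.

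Now $\Theta(J)$ and $\Theta^2(J)$ are distinct, nested, and strictly between $I$ and $J$. It suffices to embed $\mathscr{PL}$ between them and then apply $\Theta$. Represent them, in the appropriate order, by $v\le w$. Then $w-v$ is unbounded, and $v\to\infty$ because neither ideal is $F$. Choose $x_n$ with $w(x_n)-v(x_n)\ge2n$, increasing so quickly that the bounded intervals
\[
Y_n=\{x\mid v(x)\le v(x_n)+2n,\ \ x-v(x)\ge x_n-v(x_n)-n\}
\]
are disjoint. For $q\in\mathcal P$ with $q(0)=0$, set $q(y)=y$ for $y<0$ and put
\[
q_n(x)=v(x_n)+n+q(\min(x-x_n,n)),\qquad q^\#=\sup(v,q_1,q_2,\dots).
\]
We have $q_n\le w$ everywhere, $q_n\le v$ off $Y_n$, and $q_n\ge v$ on $[x_n,x_n+n]\subset Y_n$. Hence $q^\#\in\mathcal P$ and $v\le q^\#\le w$. The map $q\mapsto q^\#$ preserves maxima and minima, and $\sup(q^\#-r^\#)=\sup(q-r)$. It therefore induces the required embedding.
\end{proof}

\section{Density at general stable ideals}

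Cancellation concerns one application of the mean, whereas density concerns all of its iterates. Nevertheless the two are equivalent.

\begin{theorem}\label{T:upper}
A stable ideal $I$ has upper density if and only if no ideal $J\supsetneq I$ satisfies ${}_*J=I$.
\end{theorem}

\begin{proof}
If $L\subset J$ is stable, then $L\subset{}_*J$. This proves necessity.

For sufficiency let $J\supsetneq I$, and choose $\phi\notin\wt I$ with $\phi_a\in\wt J$. Put $\Phi(s)=s\phi_a(s)$ and $\psi=(\phi_a)^{[0,1]}$. Thus $\psi=t_j$ on $(s_{j-1},s_j]$, where $(s_j,t_j)$ are the corners of $\phi_a$. By \eqref{E:stair} and stability, $\psi\in\wt J\setminus\wt I$. Apply the hypothesis again, now to the profile ideal generated by $\wt I$ and $\psi$. After rescaling and dilating, we obtain $\rho\notin\wt I$ and $\chi\in\wt I$ with $\rho_a\le\max(\chi,\psi)$. We claim that
\begin{equation}\label{E:claim}
S_m\rho\le C_m(S_m\chi+\phi_a)\qquad(m\ge0).
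\end{equation}
Given this, $\wt I$ and the $S_m\rho$ generate a profile ideal inside $\wt J$ that properly contains $\wt I$ and is stable by \eqref{E:S}.

Fix $r\le s$ with $c=r\rho(r)>0$. We must bound $c(1+\log(s/r))^m$ by $s$ times the right side of \eqref{E:claim} at $s$. For $u$ in $Y=[r,\sqrt{rs}]$ we have $c\le u\rho_a(u)$. If $u\chi(u)\ge c$ for some $u\in Y$, then
\[
sS_m\chi(s)\ge2^{-m}c\,(1+\log(s/r))^m,
\]
as required.

Otherwise $c\le u\psi(u)\le\Phi(s)$ throughout $Y$. Write $\Phi(s)=2^bc$. Each step of $\psi$ meets $Y$ in an interval whose endpoints have ratio at most $2^b$. If the steps meeting $Y$ are numbered $i,\dots,k$, then $c\le\Phi(r)\le2^i$ and $2^{k-1}\le\Phi(s)$, so there are at most $b+2$ of them. Hence $\frac12\log_2(s/r)\le b(b+2)$, and
\[
c\,(1+\log(s/r))^m\le c\,(1+2b(b+2))^m\le C_m2^bc=C_ms\phi_a(s).\qedhere
\]
\end{proof}

\begin{theorem}\label{T:lower}
For a stable ideal $I$ the following are equivalent.

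\textup{(i)} $I$ has lower density.

\textup{(ii)} No ideal $J\subsetneq I$ satisfies $J_*=I$.

\textup{(iii)} There is no ideal $J\subsetneq I$ such that every member of $\wt I$ is dominated by some $S_0\chi$ with $\chi\in\wt J$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) because $S_0\chi\le\chi_a$.

Assume (iii), and suppose that $I$ is the smallest stable ideal containing some $J\subsetneq I$. By \eqref{E:S}, every member of $\wt I$ is dominated by some $S_m\chi$ with $0\ne\chi\in\wt J$. By (iii), some $\phi_0\in\wt I$ is dominated by no $S_0\chi$ with $\chi\in\wt J$. Therefore the sets
\[
\{(s,t)\in(0,\infty)^2\mid S_0\chi(s)\le t,\ \phi_0(ks)>kt\}\qquad(\chi\in\wt J,\ k\in\mathbb N)
\]
are nonempty. They form a filter base; let $\mathcal U$ be an ultrafilter containing them. The family
\[
\mathcal G=\{\psi\in\wt I\mid\psi(s)\le t\text{ on a member of }\mathcal U\}
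\]
contains $\wt J$ and is closed under maxima. The profile ideal it generates consists of the profiles below some $k\psi(\cdot/k)$, $\psi\in\mathcal G$, so it omits $\phi_0$. We contradict (iii) by showing that each $\phi=S_m\chi$, $0\ne\chi\in\wt J$, is dominated by a multiple of $S_0\psi$ for some $\psi\in\mathcal G$.

The function
\[
\Phi(u)=u\phi(u)=\sup_{r\le u}r\chi(r)(1+\log(u/r))^m
\]
is nondecreasing, and $\Phi(0+)=0$ because $\phi_a$ is finite. Put
\[
A=\sup_{v\ge1}\frac{(1+\log v)^m}{v},\qquad \varepsilon=\frac1{2^{m+1}A}.
\]
The points $(s,t)$ with $S_0\chi(s)\le\varepsilon t$ form a member of $\mathcal U$. Fix such a point, and let $u\ge s$ satisfy $\phi(u)\ge t$.

In the supremum defining $\Phi(u)$, a term with $r\ge s$ is at most $\varepsilon Aut\le ut/2$. For $r\le s$ we have $r\chi(r)\le\varepsilon st$, so the term is at most
\[
2^m\max\big(\Phi(s),\ \varepsilon st(1+\log(u/s))^m\big)\le\max(2^m\Phi(s),ut/2).
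\]
Since $\Phi(u)\ge ut$, it follows that $\Phi(s)\le\Phi(u)\le2^m\Phi(s)$.

Thus at most $m+1$ corners of $\phi$ satisfy $s_j\ge s$ and $t_j\ge t$. With $N=m+2$, some residue $i$ has $\phi^{[i,N]}(s)\le t$. As $\mathcal U$ is an ultrafilter, a single residue works on a member of $\mathcal U$. Then $\phi^{[i,N]}\in\mathcal G$, and \eqref{E:stair} finishes the proof.
\end{proof}

We now look for explicit tests. Say that a sequence of points $(s_j,t_j)\in(0,\infty)^2$ \emph{escapes} if it tends to $(\infty,0)$ in the am-case, or to $(0,\infty)$ in the am-$\infty$ case. An escaping sequence is eventually above the graph of each member of $\wt F$. Conversely, a sequence with this property escapes if it lies on or below the graph of a member of $\wt K$. We call an escaping sequence
\begin{itemize}
\item \emph{inner} for $I$ if $\phi(s_j)/t_j\to\infty$ for some $\phi\in\wt I$;
\item \emph{outer} for $I$ if $\phi(s_j)/t_j\to0$ for all $\phi\in\wt I$.
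\end{itemize}
A \emph{free filter} is a proper filter containing the cofinite sets.

\begin{lemma}\label{L:cut}
Let $I$ be stable, $(s_j,t_j)$ an inner sequence, and $\mathcal F$ a free filter on its index set. Suppose that $\wt I$ is generated by $\wt F$ and a family of profiles $\phi$, for each of which there are $B\in\mathcal F$, $\psi\in\wt I$ and numbers $h_j$ such that, for $i,j\in B$,

\textup{(a)} $s\phi(s)\le s_jh_j$ whenever $s>s_j$ and $\phi(s)>t_j$;

\textup{(b)} $h_j\le\psi(s_j)$;

\textup{(c)} $h_j\le t_i$ whenever $s_i<s_j$.

\noindent Then $I$ does not have lower density.
\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the $\chi\in\wt I$ with $\chi(2s_j)\le t_j$ on a member of $\mathcal F$. It contains $\wt F$ and is closed under maxima. Let $\wt J$ be the profile ideal it generates, and take $\phi_0\in\wt I$ with $\phi_0(s_j)/t_j\to\infty$. If $S_0\phi_0\le k\chi(\cdot/k)$ with $\chi\in\mathcal G$, then evaluation at $2ks_j$ gives $\phi_0(s_j)\le2k^2t_j$ for infinitely many $j$, which is false. So $J\subsetneq I$.

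For $\phi$ in the given family, put
\[
\chi(s)=\min\big(\max(\phi(s),\psi(s)),\ \inf\{t_j\mid j\in B,\ s_j<s\}\big).
\]
Then $\chi\in\mathcal G$, and $\chi(s_j)\ge h_j$ on $B$ by (b) and (c). If $\chi(s)<\phi(s)$, there is $j\in B$ with $s_j<s$ and $t_j<\phi(s)$, and (a) gives $s\phi(s)\le s_j\chi(s_j)$. Hence $\phi\le S_0\chi$, and every stable ideal containing $J$ contains $I$.
\end{proof}

\begin{theorem}\label{T:count}
Let $I$ be stable and countably generated.

\textup{(i)} Lower density fails at $I$ if and only if there is an inner sequence such that for every $\phi\in\wt I$ some $\psi\in\wt I$ satisfies
\[
t_jd_\phi(t_j)\le s_j\psi(s_j)\quad\text{for all }j.
\]

\textup{(ii)} Upper density fails at $I$ if and only if there is an outer sequence such that for every $\phi\in\wt I$ some $\psi\in\wt I$ satisfies
\[
s_j\phi(s_j)\le t_jd_\psi(t_j)\quad\text{for all }j.
\]
The ``if'' part of \textup{(ii)} holds for every stable ideal.
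\end{theorem}

\begin{proof}
Finitely many $j$ can always be handled by adding a multiple of some $1_{(0,k]}$ to $\psi$. Choose $\phi_1\le\phi_2\le\cdots$ in $\wt I$, with $\phi_k=S_0\phi_k$, such that each member of $\wt I$ is below some $\phi_k$.

(i) Suppose that lower density fails. Theorem \ref{T:lower} gives $J\subsetneq I$ and $\chi_k\in\wt J$ with $\phi_k\le S_0\chi_k$. We may assume that the $\chi_k$ increase and eventually dominate each member of $\wt F$. Take $\phi_0\in\wt I\setminus\wt J$ and choose points with
\[
\chi_j(s_j)<t_j<\phi_0(s_j)/j.
\]
They form an inner sequence. Let $j\ge k$ and $\phi_k(u)\ge t_j$. If $u\le s_j$, then $ut_j\le s_j\phi_0(s_j)$. If $u>s_j$, then $ut_j\le\sup_{r\le u}r\chi_k(r)$, and the terms with $r\ge s_j$ are at most $u\chi_j(s_j)<ut_j$. Hence $ut_j\le s_jS_0\chi_k(s_j)$. So $\psi=\phi_0+S_0\chi_k$ serves for $\phi_k$.

Conversely, given such a sequence, let $\psi_k$ correspond to $\phi_k$. Because the sequence escapes, we can pass to a subsequence on which $s_j$ is strictly monotone and
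\[
\psi_k(s_j)\le t_i\qquad\text{whenever } i,j\ge k\text{ and }s_i<s_j .
\]
The function $s\phi_k(s)$ is continuous and nondecreasing, so $\phi_k(s)>t_j$ implies $s\phi_k(s)\le t_jd_{\phi_k}(t_j)$. Lemma \ref{L:cut} applies to the family $\{\phi_k\}$, with $B=\{j\ge k\}$ and $h_j=\psi_k(s_j)$.

(ii) Suppose that upper density fails. By Theorem \ref{T:upper}, ${}_*J=I$ for some $J\supsetneq I$. Take $\zeta\in\wt J\setminus\wt I$ and points with $t_j=\zeta(s_j)>j\phi_j(s_j)$. They form an outer sequence. Pass to a subsequence in which any two of the $s_j$, and any two of the $t_j$, differ by a factor of at least $2$. For $\phi\in\wt I$ put $r_j=s_j\phi(s_j)/t_j$ and $\psi=\sum_jt_j1_{(0,r_j]}$. Then
\[
\psi_a(s)\le\sum_{s_j\ge s}t_j+\frac1s\sum_{s_j<s}s_j\phi(s_j)\le2\zeta(s)+2\phi_a(s).
\]
Thus $\psi_a\in\wt J$, whence $\psi\in\wt I$. Also $d_\psi(t_j)\ge r_j$, as required.

Conversely, let $I$ be any stable ideal with such a sequence. Choose a strictly positive $\phi_0\in\wt I$. In the am-$\infty$ case we may take it unbounded, since the corresponding $\psi$ has $d_\psi(t_j)>0$ for all $j$. Pass to a subsequence with $t_i\le\phi_0(2s_j)$ whenever $s_i>s_j$. Then $\zeta=\sup_jt_j1_{(0,s_j]}$ lies in $\wt K\setminus\wt I$, and $\zeta(2s_j)\le\phi_0(2s_j)$.

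Let $\wt J$ be generated by $\wt I$ and $\zeta$. To prove ${}_*J=I$, it suffices to show that $\rho\in\wt I$ whenever $\rho_a\le\max(\phi,\zeta)$ with $\phi_0\le\phi\in\wt I$. Let $\psi$ correspond to $\phi$. If $\rho(s)>\phi(s)$, then $s\le s_j$ and $\rho(s)\le t_j$ for some $j$. Moreover,
\[
s\rho(s)\le2s_j\rho_a(2s_j)\le2s_j\phi(s_j)\le2t_jd_\psi(t_j).
\]
So $\rho(s)\le2t_j\min(1,d_\psi(t_j)/s)\le2\psi_a(s)$. Therefore $\rho\le\max(\phi,2\psi_a)\in\wt I$.
\end{proof}

\section{Density at complete ideals}

Write $x^\downarrow$ for the decreasing rearrangement of $|x|$, and let $\ell_I$ be the space of null sequences with $x^\downarrow\in\Sigma(I)$. We call $I$ a \emph{quasi-Banach ideal} if $\ell_I$ is complete under a quasi-norm for which $x^\downarrow\le y^\downarrow$ implies $\|x\|\le\|y\|$. It is a Banach ideal if this is a norm. By the Aoki--Rolewicz theorem we may assume, when convenient, that $\|\cdot\|^r$ is subadditive for some $0<r\le1$.

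The ideal is \emph{maximal} if $\Sigma(I)$ contains every $\xi\in\co$ whose finite truncations are bounded in quasi-norm. Examples are the Schatten classes $\mathscr L_p$, $0<p<\infty$, the Lorentz ideals $\mathscr L_{p,q}$, and the ideals $\mathfrak S_\Phi$ of symmetric norming functions. Every $(\xi)\in\Delta_{1/2}\mathscr{PL}$ is also one, with $\|x\|=\sup_nx_n^\downarrow/\xi_n$.

Taking norms of operators on the cone $\Sigma(I)$, define the lower and upper dilation indices
\[
\alpha(I)=-\lim_m\frac{\log\|D_{1/m}\|}{\log m},\qquad
\beta(I)=\lim_m\frac{\log\|D_m\|}{\log m}.
\]
By submultiplicativity each limit is also the infimum over $m\ge2$, and $0\le\alpha(I)\le\beta(I)\le1/r$. For $\alpha,\beta>0$ put
\[
(U_\beta\xi)_n=\max_{j\le n}(j/n)^\beta\xi_j,\qquad
(V_\alpha\xi)_n=\sup_{j\ge n}(j/n)^\alpha\xi_j .
\]
Both sequences are nonincreasing and dominate $\xi$. Also $n^\beta(U_\beta\xi)_n$ is nondecreasing and $n^\alpha(V_\alpha\xi)_n$ is nonincreasing. The next lemma is a form of Boyd's theorem \cite{Bo}.

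\begin{lemma}\label{L:boyd}
Let $I$ be a quasi-Banach ideal. Then $U_\beta$ is bounded on $\Sigma(I)$ for $\beta>\beta(I)$, and $V_\alpha$ is bounded for $0<\alpha<\alpha(I)$. If $I$ is am-stable, then $\beta(I)<1$. If $I$ is am-$\infty$ stable, then $\alpha(I)>1$.
\end{lemma}

\begin{proof}
The first assertions follow from
\[
U_\beta\xi\le\sum_{i\ge0}2^{-i\beta}D_{2^{i+1}}\xi,\qquad
V_\alpha\xi\le\sum_{i\ge0}2^{(i+1)\alpha}D_{1/2^i}\xi .
\]
If $I$ is stable, the mean is bounded on $\Sigma(I)$. Otherwise we could add sequences $\xi^{(k)}$ of quasi-norm at most $2^{-k}$ whose means have quasi-norm at least $k$, and the mean of the sum would not be in $\Sigma(I)$.

We have $(\xi_a)_n\ge k\xi_k/n$ for $n\ge k$, and $(\xi_{a_\infty})_n\ge mk\xi_{mk}/2n$ for $n\le mk/2$. Taking the mean once more gives
\[
\xi_{a^2}\ge\frac{\log m}{m}D_m\xi,\qquad
\xi_{a_\infty^2}\ge\frac m2\Big(\log\frac m4\Big)D_{1/m}\xi .
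\]
So for large $m$ we get $\|D_m\|<m$ in the am-case, and $\|D_{1/m}\|<1/m$ in the am-$\infty$ case.
\end{proof}

\begin{theorem}\label{T:maximal}
Let $I$ be a maximal quasi-Banach ideal and $J\supsetneq I$ any ideal. There is a sequence $\rho$ satisfying the $\Delta_{1/2}$-condition with
\[
I\subsetneq I+(\rho)\subsetneq J.
\]
If $I$ is am-stable (resp., am-$\infty$ stable), the same inclusions hold for some regular (resp., $\infty$-regular) $\rho$. In particular, every stable maximal quasi-Banach ideal has upper density.
\end{theorem}

\begin{proof}
Given sequences $\eta^{(k)}\in\co\setminus\Sigma(I)$, maximality lets us choose a finite truncation of each so that no member of $\Sigma(I)$ dominates all the truncations. An ideal with this property is called strongly soft-complemented, and it has no upper gap \cite[Proposition 3.6]{KW}. After shrinking $J$, it therefore suffices to find $\rho\in\Sigma(J)\setminus\Sigma(I)$ of the required kind.

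Take $\zeta\in\Sigma(J)\setminus\Sigma(I)$ and truncations $\zeta^{(k)}$ with $M_k=\|\zeta^{(k)}\|\ge2^k$.

Let $\beta>\beta(I)$, and choose $\beta(I)<\beta_0<\gamma<\beta$. Put $m_k=\lceil M_k^{1/\gamma}\rceil$ and $\sigma^{(k)}=D_{1/m_k}\zeta^{(k)}$. With $e_1=\langle1,0,0,\dots\rangle$ we have $\zeta^{(k)}\le D_{2m_k}(\sigma^{(k)}+\zeta_1e_1)$. Since $\|D_{2m_k}\|=O(m_k^{\beta_0})=o(M_k)$, it follows that $\|\sigma^{(k)}\|\to\infty$. Separating the terms with $m_kj\ge n$ from the others in the definition of $U_\beta$ gives
\[
U_\beta\sigma^{(k)}\le\zeta+m_k^{-\beta}U_\beta\zeta^{(k)}.
\]
The last term has quasi-norm $O(M_k^{1-\beta/\gamma})$, so these terms sum to some $\xi\in\Sigma(I)$. Hence $\rho=\sup_kU_\beta\sigma^{(k)}\le\zeta+\xi$ is in $\Sigma(J)$. It is not in $\Sigma(I)$, because it dominates every $\sigma^{(k)}$. It satisfies \eqref{P1} with $p=\beta$, and if $I$ is am-stable we may take $\beta<1$.

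If $I$ is am-$\infty$ stable, choose $1<\alpha<\gamma<\alpha_0<\alpha(I)$. Put $m_k=\lceil M_k^{1/\gamma}\rceil$ and $\sigma^{(k)}=m_k^{-\alpha}\zeta^{(k)}$. Again $\|\sigma^{(k)}\|\to\infty$. Separating the terms with $j\le m_kn$ gives
\[
V_\alpha\sigma^{(k)}\le\zeta+D_{1/m_k}V_\alpha\zeta^{(k)},
\]
and the last term has quasi-norm $O(M_k^{1-\alpha_0/\gamma})$. As before, $\rho=\sup_kV_\alpha\sigma^{(k)}$ lies in $\Sigma(J)\setminus\Sigma(I)$. It satisfies \eqref{P2} with $p=\alpha$.

The last assertion follows because a sum of two stable ideals is stable.
\end{proof}

For lower density the result is the opposite. The power $I^p$ has characteristic set $\{\xi^p\mid\xi\in\Sigma(I)\}$. A Banach ideal is \emph{$q$-concave} if, for some $C$ and all finite families in $\ell_I$,
\[
\Big(\sum\|x_i\|^q\Big)^{1/q}\le C\Big\|\Big(\sum|x_i|^q\Big)^{1/q}\Big\|.
\]

\begin{theorem}\label{T:fail}
Let $I$ be a stable ideal.

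\textup{(i)} If $I=I_0^p$, where $0<p<\infty$ and $I_0$ is a $q$-concave Banach ideal for some $1\le q<\infty$, then $I$ does not have lower density.

\textup{(ii)} Assume the continuum hypothesis. If $I$ is a maximal quasi-Banach ideal with $\alpha(I)>0$, then $I$ has lower density if and only if it is principal.
\end{theorem}

We first need two lemmas. As in \cite{Ka}, associate with a quasi-Banach ideal $I$ the lattice $E$ of sequences $x=\langle x_k\rangle_{k\ge1}$ such that $y=\sum_kx_k1_{(2^{k-1},2^k]}\in\ell_I$, with $\|x\|_E=\|y\|$. If $\xi\in\Sigma(I)$, then $\|\langle\xi_{2^k}\rangle\|_E\le\|\xi\|$. If $x\in E$, then $|x_k|\le\xi_{2^k}$ for $\xi=D_2y^\downarrow\in\Sigma(I)$. Let $w_k=1/\|e_k\|_E$, where $e_k$ are the unit vectors. Then $|x_k|\le\|x\|_Ew_k$, and
\begin{equation}\label{E:w}
w_l\le C_\alpha2^{-\alpha(l-k)}w_k\qquad(l\ge k,\ 0<\alpha<\alpha(I)).
\end{equation}

\begin{lemma}\label{L:reduce}
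Let $I$ be a stable quasi-Banach ideal with $\alpha(I)>0$. Suppose that for every $N\ge1$ there are an infinite set $X\subset\mathbb N$, a free filter $\mathcal F$ on $X$, and nonnegative $z,z'\in E$, with $z>0$ and $z'_k/z_k\to\infty$ on $X$, having the following property. For each $x\ge0$ in the unit ball of $E$ there are $B\in\mathcal F$ and numbers $T_k\ge\max(1,x_k/z_k)$, $k\in B$, such that
\begin{gather}
\langle z_kT_k^N\rangle1_B\in E,\label{R1}\\
z_k\ge T_l^Nz_l\quad\text{and}\quad 2^l\ge T_k^N2^k\qquad(k<l\text{ in }B).\label{R2}
\end{gather}
Then $I$ does not have lower density.
\end{lemma}

\begin{proof}
Fix $0<\alpha<\alpha(I)$ and $\beta>\beta(I)$, and take $N=(1+1/\alpha)(1+\beta)$. For $k\in X$ let $(s_k,t_k)$ be $(2^k,z_k)$ in the am-case and $(z_k,2^k)$ in the am-$\infty$ case. This sequence escapes.

Suppose that $R_k\ge1$ and $\langle z_kR_k^{1+\beta}\rangle1_B\in E$. Choose $\eta\in\Sigma(I)$ with $\eta_{2^k}\ge z_kR_k^{1+\beta}$ on $B$. Then $(U_\beta\eta)_n\ge z_kR_k$ for $n\le2^kR_k$. So in both cases $\psi=2\,\wt{U_\beta\eta}\in\wt I$ satisfies
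\begin{equation}\label{E:psi}
\psi(s_k)\ge R_kt_k\qquad(k\in B).
\end{equation}
Taking $B=X$ and $R_k^{1+\beta}=\max(1,z'_k/z_k)$ shows that the sequence is inner.

Let $\xi\in\Sigma(I)$ with $\|V_\alpha\xi\|\le1$. Put $\phi=\wt\xi$ in the am-case and $\phi=d_\xi$ in the am-$\infty$ case. These profiles and $\wt F$ generate $\wt I$. Apply the hypothesis to $x_k=(V_\alpha\xi)_{2^k}$, and set $R_k=T_k^{1+1/\alpha}$ and $h_k=R_kt_k$. We verify the conditions of Lemma \ref{L:cut}.

Suppose that $s>s_k$ and $\phi(s)>t_k$. Put $n=\lceil s\rceil$ in the am-case and $n=d_\xi(s)$ in the am-$\infty$ case. Then $n>2^k$, $\xi_n>z_k$ and $s\phi(s)\le n\xi_n$. From $(n/2^k)^\alpha\xi_n\le T_kz_k$ we get $n\le2^kT_k^{1/\alpha}$ and $\xi_n\le T_kz_k$. This proves (a). Condition (b) follows from \eqref{R1} and \eqref{E:psi}. Since $z$ is nonincreasing on $B$, condition (c) follows from \eqref{R2} in both cases.
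\end{proof}

To construct the filter without set-theoretic assumptions, we place families with longer and longer intersection properties on successive finite blocks. This device was used for other purposes by Gryzlov and by Fla\v skov\'a; see \cite{Fl}. Our families come from the following theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite[Section 4]{AH}, which is based on work of Haight \cite{Ha}.

\begin{quote}
\emph{For all positive integers $\nu$ and $M$ there is a finite directed graph with no directed cycle of length at most $\nu$, loops included, in which for every set $Q$ of at most $M$ vertices some vertex has an arc to each member of $Q$.}
\end{quote}

\begin{lemma}\label{L:linked}
Let $\nu\in\mathbb N$ and let $\varepsilon:[1,\infty)\to(0,\infty)$ be any function. There are a finite probability space $(\Omega,\mu)$ without null points and numbers $\tau_1,\dots,\tau_\nu\ge1$ with the following property. To every $f\ge0$ with $\int f\,d\mu\le1$ one can assign disjoint sets $B_1(f),\dots,B_\nu(f)$ so that
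\[
f\le\tau_i\text{ on }B_i(f),\qquad \mu(B_i(f))\le\varepsilon(\tau_i),
\]
and any $\nu$ of the sets $B(f)=\bigcup_iB_i(f)$ have a common point.
\end{lemma}

\begin{proof}
Define recursively
\[
\tau_i=\frac{4\nu}{p_1\cdots p_{i-1}},\qquad p_i=\min\Big(\varepsilon(\tau_i),\frac1{2\nu}\Big)\qquad(1\le i\le\nu).
\]
Put $p_0=1-\sum_{i\ge1}p_i$, $\delta=p_1\cdots p_\nu$ and $M=\nu\lceil\tau_\nu^2/\delta^2\rceil$. Let $W$ be the vertex set of a graph as above. Let $\Omega=\{0,\dots,\nu\}^W$, with independent coordinates taking the value $i$ with probability $p_i$. Write $\mathbb E_Q$ for conditional expectation given the coordinates in $Q\subset W$.

Given $f$, put $g=\min(f,\tau_\nu)$. There is a set $Q=Q(f)$ of at most $M$ vertices such that
\begin{equation}\label{E:energy}
\|\mathbb E_{Q\cup R}g-\mathbb E_Qg\|_2\le\delta\qquad\text{whenever }|R|\le\nu .
\end{equation}
This is the usual energy increment argument. Start with $Q=\emptyset$, and adjoin an offending $R$ as long as there is one. Each step increases $\|\mathbb E_Qg\|_2^2$ by more than $\delta^2$, and this quantity never exceeds $\tau_\nu^2$.

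Choose a vertex $v(f)$ with an arc to every member of $Q(f)$, and set
\[
B_i(f)=\{y\in\Omega\mid y_{v(f)}=i,\ f(y)<\tau_i\}.
\]
Only the intersection property needs proof.

Take $f_1,\dots,f_\nu$ and let $R=\{v(f_1),\dots,v(f_\nu)\}$. This set spans no directed cycle. Hence we can list its elements as $v_1,\dots,v_l$ so that every arc between them goes from a later vertex to an earlier one. Let
\[
A=\{y\mid y_{v_i}=i\text{ for }1\le i\le l\},
\]
so that $\mu(A)\ge\delta$.

Let $f$ be one of the $f_j$, with $v(f)=v_i$ and $Q=Q(f)$. Then $Q\cap R\subset\{v_1,\dots,v_{i-1}\}$. Write $A=A'\cap A''$, where $A'$ prescribes the coordinates in $R\cap Q$ and $A''$ those in $R\setminus Q$. Then $\mu(A')\ge p_1\cdots p_{i-1}$. By \eqref{E:energy} and independence,
\[
\int_Ag=\int_A\mathbb E_{Q\cup R}g\le\int_{A''}\mathbb E_Qg+\delta\le\mu(A'')+\delta .
\]
Thus the mean of $g$ on $A$ is at most $1/\mu(A')+1\le\tau_i/(2\nu)$. By Markov's inequality, $\mu(A\cap\{f\ge\tau_i\})\le\mu(A)/(2\nu)$. So each $B(f_j)$ omits at most the fraction $1/(2\nu)$ of $A$, and the $\nu$ sets have a common point.
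\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fail}]
(i) By $q$-concavity, $\|D_m\xi\|\ge C^{-1}m^{1/q}\|\xi\|$ in $I_0$. As $D_mD_{1/m}\xi\le\xi$, we get $\alpha(I_0)\ge1/q$. So $I$, with quasi-norm $\||x|^{1/p}\|^p$, has $\alpha(I)>0$. If the data required in Lemma \ref{L:reduce} exist for $I_0$ with exponent $N\max(1,p)$, then their $p$-th powers serve for $I$ with exponent $N$. It therefore suffices to construct these data in the lattice $E$ of $I_0$, for any $N\ge1$.

A $q$-concave Banach lattice has an equivalent lattice norm with $q$-concavity constant $1$ \cite[Proposition 1.d.8]{LT}. Use such a norm on $E$, scaled so that its unit ball contains the original one, and define $w_k$ by means of it. We still have $w_k\to0$.

For each $\nu$ apply Lemma \ref{L:linked} with
\[
\varepsilon(\tau)=q^{-1}\big(\nu(2^\nu\tau)^N\big)^{-q},
\]
obtaining $(\Omega_\nu,\mu)$ and numbers $\tau_{\nu,i}$. Choose an increasing sequence $C_\nu$ that bounds all $(2^\nu\tau_{\nu,i})^N$ and all $2^\nu/\mu(\{y\})$, $y\in\Omega_\nu$. Identify the $\Omega_\nu$ with successive finite sets $X_\nu\subset\mathbb N$, and put $X=\bigcup X_\nu$. By placing the points one at a time we can arrange that
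\begin{equation}\label{E:sparse}
w_k\ge C_\nu^2w_l,\qquad 2^l\ge C_\nu2^k\qquad(k\in X,\ l\in X_\nu,\ k<l).
\end{equation}

The next step is the finite-dimensional form of Lozanovskii's factorization \cite{Lo}. Write $\mu_k=\mu(\{k\})$. Let $u=u^{(\nu)}$ maximize $\sum_{k\in X_\nu}\mu_k\log u_k$ over the nonnegative vectors of the unit ball supported on $X_\nu$. Differentiating along segments that start at $u$ gives
\begin{equation}\label{E:loz}
\sum_{k\in X_\nu}\mu_k\frac{x_k}{u_k}\le\|x\|_E\qquad(x\ge0).
\end{equation}
In particular $\mu_kw_k\le u_k\le w_k$. Also $\|u1_{X_\nu\setminus A}\|_E\ge1-\mu(A)$ for $A\subset X_\nu$, so $q$-concavity yields
\begin{equation}\label{E:small}
\|u1_A\|_E^q\le1-(1-\mu(A))^q\le q\mu(A).
\end{equation}
Put $z=\sum2^{-\nu}u^{(\nu)}$ and $z'=\sum\nu2^{-\nu}u^{(\nu)}$. Then $w_k/C_\nu\le z_k\le w_k$ on $X_\nu$.

Let $x\ge0$ be in the unit ball. By \eqref{E:loz}, $f_\nu=x/u^{(\nu)}$ has integral at most $1$ on $X_\nu$. Put $B_x=\bigcup_\nu B(f_\nu)$, and let $T_k=2^\nu\tau_{\nu,i}$ for $k\in B_i(f_\nu)$. Then $T_k\ge\max(1,x_k/z_k)$. By \eqref{E:small} and the choice of $\varepsilon$,
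\[
\big\|\langle z_kT_k^N\rangle1_{B(f_\nu)}\big\|_E
\le2^{-\nu}\sum_{i=1}^\nu(2^\nu\tau_{\nu,i})^N\big(q\varepsilon(\tau_{\nu,i})\big)^{1/q}=2^{-\nu}.
\]
This gives \eqref{R1}, and \eqref{R2} follows from \eqref{E:sparse}. Finally, any $n$ of the sets $B_x$ have a common point in $X_\nu$ for every $\nu\ge n$. Hence all the $B_x$ belong to one free filter.

(ii) Let $I$ be principal. If $J_*=I$ for some $J\subsetneq I$, then $J$ can be chosen principal. Theorem \ref{T:principal} puts a stable ideal strictly between $J$ and $I$, which is impossible. So $I$ has lower density by Theorem \ref{T:lower}.

Now let $I$ be nonprincipal, and fix $N\ge1$. For finite $A\subset\mathbb N$ put $\lambda(A)=\|w1_A\|_E^r$. This set function is monotone, subadditive, and equal to $1$ on singletons. If it were bounded, maximality and \eqref{E:w} would give $w\in E$. Since $\xi_{2^k}\le\|\xi\|w_k$ for all $\xi\in\Sigma(I)$, the ideal would then be principal. So $\lambda$ is unbounded on the finite subsets of every tail of $\mathbb N$.

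Choose successive finite sets $X_\nu$ with $M_\nu=\lambda(X_\nu)\ge2^{\nu^2}$, and put $c_\nu=(2^\nu M_\nu)^{-1/r}$. Let $z=c_\nu w$ and $z'=\nu z$ on $X_\nu$, both being zero off $X=\bigcup X_\nu$. Then $z,z'\in E$. By placing each block far enough out, we arrange that
\begin{equation}\label{E:far}
w_l\le z_k,\qquad 2^l\ge2^k/c_\nu\qquad(k\in X_\nu,\ l\in X_{\nu'},\ \nu<\nu').
\end{equation}
Call $A\subset X$ \emph{large} if $\lambda(A\cap X_\nu)=M_\nu^{1-o(1)}$ along some infinite set of $\nu$.

We claim that for each large $A$ and each $x\ge0$ in the unit ball, some large $B\subset A$ satisfies the conditions of Lemma \ref{L:reduce} for $x$. Consider only large $\nu$ from a set witnessing that $A$ is large, and let
\[
T=T(\nu)=\Big\lceil\big(2^{\nu+1}M_\nu/\lambda(A\cap X_\nu)\big)^{1/r}\Big\rceil .
\]
Then $T\to\infty$ and $T=M_\nu^{o(1)}$. The set $G=\{k\in X_\nu\mid x_k>Tz_k\}$ has
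\[
\lambda(G)\le(Tc_\nu)^{-r}\le\tfrac12\lambda(A\cap X_\nu).
\]
So the part of $(A\cap X_\nu)\setminus G$ in some residue class modulo $T$ has $\lambda$-value at least $\lambda(A\cap X_\nu)/(2T)$. Remove points from it one at a time, if necessary, until its value is at most $M_\nu T^{-Nr}$. Each removal costs at most $1$, so the resulting set $B_\nu$ has $\lambda(B_\nu)=M_\nu^{1-o(1)}$.

Let $B=\bigcup B_\nu$, and put $T_k=T(\nu)$ on $B_\nu$. Then $\|T^Nz1_{B_\nu}\|_E^r\le2^{-\nu}$, which gives \eqref{R1}. Within a block, \eqref{R2} follows for large $\nu$ from $l-k\ge T$ and \eqref{E:w}. Between blocks it follows from \eqref{E:far}, since $T^N\le1/c_\nu$ for large $\nu$. This proves the claim.

If $A_1\supset A_2\supset\cdots$ are large, then $\bigcup_n(A_n\cap X_{\nu_n})$ is large for suitable $\nu_n\uparrow\infty$, and it is contained in each $A_n$ up to a finite set. Using the continuum hypothesis, list the positive part of the unit ball in order type $\omega_1$. By recursion we obtain a chain of large sets, decreasing modulo finite sets, that contains a suitable $B$ for each $x$. The chain lies in a free filter, and Lemma \ref{L:reduce} applies.
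\end{proof}

\begin{example}
Maximality cannot be omitted from Theorem \ref{T:maximal}, nor can $\alpha(I)>0$ be omitted from Theorem \ref{T:fail}\textup{(ii)}.
\end{example}

\begin{proof}
The sequences that are $o(n^{-1/2})$ define an am-stable Banach ideal $I$, for which $(j,j^{-1/2})$ is outer. For $\phi\in\wt I$ put $r_j=j^{3/2}\phi(j)=o(j)$. Then $\psi=\sup_jj^{-1/2}1_{(0,r_j]}$ is in $\wt I$ and satisfies the inequality in Theorem \ref{T:count}(ii). So upper density fails.

The Macaev ideal $I$, defined by $\sum\xi_n/n<\infty$, is a nonprincipal, maximal, am-stable Banach ideal. Suppose that $J_a=I$ and $\xi\in\Sigma(I)$. The sequence $\langle\xi_{\lceil\sqrt n\rceil}+n^{-1/4}\rangle$ is in $\Sigma(I)$, so it is dominated by $\eta_a$ for some $\eta\in\Sigma(J)$. At the index $n^2$ this gives $\xi_n+n^{-1/2}\le\eta_1/n+\eta_n$. Hence $\xi\in\Sigma(J)$, and $I$ has lower density by Theorem \ref{T:lower}.
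\end{proof}

\section{Applications to first order cancellation properties}

In this section $0<p<\infty$ and $p\ne1$. We take $*=a$ or $*=a_\infty$ according to which of the two stabilities the ideal in question has. By Lemma \ref{L:boyd} and the Potter-type conditions, $\mathscr L_p$ is am-stable for $p>1$ and am-$\infty$ stable for $p<1$, since both of its indices equal $1/p$.

\begin{corollary}
\textup{(i)} If $I$ is a stable maximal quasi-Banach ideal, for instance $\mathscr L_p$, then ${}_*J=I$ implies $J=I$.

\textup{(ii)} There is an ideal $J\subsetneq\mathscr L_p$ with $J_*=\mathscr L_p$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorems \ref{T:maximal} and \ref{T:upper}. Part (ii) follows from Theorems \ref{T:fail}(i) and \ref{T:lower}, because $\mathscr L_p=\mathscr L_1^{1/p}$ and $\mathscr L_1$ is $1$-concave.
\end{proof}

Thus, for $p>1$, there is a proper subideal $J$ of $\mathscr L_p$ such that every $\xi\in\Sigma(\mathscr L_p)$ satisfies $\sum_1^n\xi_j\le\sum_1^n\eta_j$ for some $\eta\in\Sigma(J)$ and all $n$. By \cite{DFWW}, every ideal $L$ with $J\subset L\subsetneq\mathscr L_p$ carries a nonzero trace, although $\mathscr L_p$ carries none.

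\begin{example}\label{X:two}
Let $I_1$ be defined by the condition $\xi_n=O(n^{-p}\log^mn)$ for some $m$, and $I_2$ by the condition $\xi_n=O(n^{-q})$ for some $q>p$. Then $I_1$ has upper but not lower density, and $I_2$ has lower but not upper density.
\end{example}

\begin{proof}
Both ideals are increasing countable unions of principal ideals that are am-stable if $p<1$ and am-$\infty$ stable if $p>1$. We apply Theorem \ref{T:count}. Put $b=\min(p,1/p)$, and let $g_m(s)=|\log s|^m$ for $I_1$ and $g_m(s)=e^{-|\log s|/m}$ for $I_2$. At the end of $(0,\infty)$ where sequences escape, the functions $s^{-b}g_m(s)$ are cofinal among the profiles of the ideal.

Write $t_j=r_j^{-b}$. As $\phi$ varies, the sequences $s_j\phi(s_j)$ are mutually cofinal with the sequences $s_j^{1-b}g_m(s_j)$. Likewise, the sequences $t_jd_\phi(t_j)$ are mutually cofinal with the sequences $r_j^{1-b}g_m(r_j)$.

If $r_j=s_j$, both inequalities of Theorem \ref{T:count} can therefore be met. Such a sequence is inner for $I_1$ and outer for $I_2$, which proves the two negative statements.

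On an outer sequence for $I_1$, the ratio $s_j/r_j$ eventually exceeds every power of $|\log s_j|$. The inequality in (ii) would make it $O(|\log r_j|^m)$ for some $m$, and these conditions are incompatible. On an inner sequence for $I_2$, eventually $\log(r_j/s_j)\ge\delta|\log s_j|$ for some $\delta>0$. The inequality in (i) would give $\log(r_j/s_j)=o(|\log r_j|)$, which is again impossible.
\end{proof}

For principal $J$, am-$\infty$ stability of either $J_{a_\infty}$ or ${}_{a_\infty}J$ implies that of $J$ \cite[Theorem 5.2]{KW}. Kaftal and Weiss asked whether this holds for general ideals.

\begin{corollary}
There are countably generated ideals $J$ and $J'$, neither of them am-$\infty$ stable, such that $J_{a_\infty}$ and ${}_{a_\infty}J'$ are am-$\infty$ stable.
\end{corollary}

\begin{proof}
Take $p=2$ in Example \ref{X:two}. Theorems \ref{T:lower} and \ref{T:upper} give $J\subsetneq I_1$ with $J_{a_\infty}=I_1$, and $J'\supsetneq I_2$ with ${}_{a_\infty}J'=I_2$. Since $I_1$ is countably generated, the first equality persists for a countably generated subideal of $J$. The second persists when $J'$ is replaced by $I_2+(\zeta)$ with $\zeta\in\Sigma(J')\setminus\Sigma(I_2)$. Neither ideal is stable, because $J\ne J_{a_\infty}$ and $J'\ne{}_{a_\infty}J'$.
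\end{proof}

\end{document}
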